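\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tail}{\overline{\mu}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the explicit Skorokhod embedding for functionals of
Markovian excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ob\l\'oj's solution to the Skorokhod embedding problem
for signed functionals of Markovian excursions. The positions at which
excursions reach the stopping barrier form a Poisson process with intensity
$\mu(dx)/U(x)$, where $\mu$ is the target law and $U$ is uniformly distributed
under $\mu$. Finiteness of the stopping time and the embedding property then
follow together from one elementary integral, and minimality from one pathwise
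inequality. The argument does not need the condition which, in the original
theorem, balances the positive and negative parts of $\mu$.
\end{abstract}
\noindent 2020 Mathematics Subject Classification: \textit{60G40, 60G55, 60J55}

\section{Introduction}
\label{sec:intro}

Given a process and a probability measure $\mu$, the \emph{Skorokhod embedding
problem} asks for a stopping time, small in a suitable sense, at which the
process has law $\mu$. Skorokhod \cite{skorokhod} answered the question for
Brownian motion with the help of external randomization. Many non-randomized
constructions followed, and they are reviewed in Ob\l\'oj \cite{survey}. One of
them, due to Vallois \cite{vallois} and resting on computations of Jeulin and
Yor \cite{jeulin_yor}, stops Brownian motion when it leaves an interval whose
end points depend on the local time at zero.

Ob\l\'oj and Yor \cite{obloj_yor} showed that one-sided rules of this kind also
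work for the age of Brownian excursions. Ob\l\'oj \cite[Thm.~1]{obloj} then
found an explicit two-sided rule for continuous, monotone, signed functionals of
the excursions of a Markov process, a class which includes Az\'ema's martingale.
His proof has three separate parts. A first computation shows that the stopping
time is finite. A system of differential relations, matching the positive
half-line with the negative one, identifies the stopped law. A comparison of
tails on both half-lines gives minimality. For Brownian motion, shorter
verifications of local time embeddings were given by Cox and Hobson
\cite{cox_hobson} and by Cox, Hobson and Ob\l\'oj \cite{cho}. These too follow
the two barriers together as the local time grows.

In this paper we prove Ob\l\'oj's theorem by indexing the excursions by
position instead. We let the process run forever and, each time an excursion
reaches the barrier, we mark the place where it does so. The marks form a
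Poisson process on the real line, whose intensity can be found on each half-line
without reference to the other. The It\^o measure cancels and leaves
$\mu(dx)/U(x)$, where $U$ is uniformly distributed under $\mu$. The earliest
mark is the one with the largest value of $U$, and it has law $\mu$ because
$\int_u^1 dw/w=-\log u$. Minimality holds because a fixed function of the
process is strictly larger at the stopping time than at any earlier time. Apart
from It\^o's theorem, the only tools are two textbook properties of Poisson
processes.

Section \ref{sec:setup} fixes the framework. Section \ref{sec:main} states the
theorem and compares our argument with earlier ones, and Section
\ref{sec:example} gives an example. The whole proof is in Section
\ref{sec:proof}. In Section \ref{sec:end} we explain what the balance condition
of \cite{obloj} does.

\section{Notation and setup}
\label{sec:setup}

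The framework is that of \cite[Sec.~2]{obloj}. For a probability measure $\mu$
on $\R$ we write $\tail(x)=\mu([x,\infty))$, with $\tail(-\infty)=1$ and
$\tail(\infty)=0$. We use the conventions $\inf\emptyset=\infty$ and
$\sup\emptyset=-\infty$.

\subsection{Local time, excursions and Poisson processes}
\label{sec:exc}

Let $X$ be a right-continuous strong Markov process with values in a Polish
space, started from a point $0$ which is regular, instantaneous and recurrent.
Its local time $L$ at $0$ is continuous and non-decreasing, with $L_0=0$,
$L_t>0$ for $t>0$, and $L_\infty=\infty$. Let $\tau$ be the right-continuous
inverse of $L$. When $\tau_{l-}<\tau_l$, the process makes an excursion $e_l$ on
the interval $(\tau_{l-},\tau_l)$, during which $L=l$. It\^o's theorem says that
the pairs $(l,e_l)$ form a Poisson process with intensity $dl\,n(d\epsilon)$,
where $n$ is a $\sigma$-finite measure (see Bertoin \cite[Ch.~IV]{bertoin}).

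We use two facts about a Poisson process $\Pi$ with $\sigma$-finite intensity
$\nu$, points being counted with multiplicity (see Last and Penrose
\cite[Thms.~4.1, 5.1 and 5.2]{last_penrose}). The first is the \emph{mapping
theorem}: restricting $\Pi$ to a measurable set $A$ and applying a measurable
map gives a Poisson process whose intensity is the image of $\nu|_A$. The second
is \emph{Mecke's formula}: for measurable $f\ge0$,
\[
  \E\sum_{x\in\Pi}f(x,\Pi-\delta_x)=\int \E f(x,\Pi)\,\nu(dx).
\]

\subsection{Signed functionals}
\label{sec:func}

A \emph{functional} $F$ assigns to each excursion $\epsilon$, in a measurable
and non-anticipating way, a continuous monotone real function
$F(\epsilon,\cdot)$. This function starts from zero and, from the lifetime of
$\epsilon$ on, is equal to a non-zero \emph{terminal value}. The associated
process is
\[
  F_t=F(e_l,t-\tau_{l-})\quad\text{for }\tau_{l-}<t<\tau_l,
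  \qquad F_t=0\quad\text{at all other times}.
\]
Thus, during the excursion $e_l$, the process moves continuously and
monotonically from zero towards the terminal value $z_l$ of $e_l$, which it need
not attain. The pairs $(l,z_l)$ form a Poisson process with intensity
$dl\,n_F(dz)$, where $n_F$ is the image of $n$ under the terminal value. We set
\[
  N(x)=n_F([x,\infty))\quad\text{for }x>0,\qquad
  N(x)=n_F((-\infty,x])\quad\text{for }x<0.
\]

As in \cite[Sec.~2.2]{obloj}, it is part of the framework that $(F_t)$ is
right-continuous and that $L$ is adapted to its natural filtration, which we
take complete and right-continuous. In particular $N(x)<\infty$ for $x\ne0$.
Otherwise excursions with $|z_l|\ge|x|$ would occur at arbitrarily small times,
contradicting right-continuity at time zero.

A finite stopping time $T$ is \emph{minimal} if every stopping time $S\le T$
with $F_S\sim F_T$ is a.s.\ equal to $T$.

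\section{Main result}
\label{sec:main}

\subsection{The embedding}

Let $\mu$ be a non-atomic probability measure on $\R$ such that
\begin{equation}
  \label{eq:supp}
  N(x)>0\quad\text{for all }x\in\supp(\mu)\setminus\{0\}.
\end{equation}
Since $N$ is monotone on each half-line and the support is closed, $1/N$ is
bounded on bounded subsets of $\supp(\mu)\setminus\{0\}$. The functions
\[
  D(y)=\int_0^y\frac{\mu(ds)}{N(s)},\quad y\ge0,\qquad
  G(x)=\int_x^0\frac{\mu(ds)}{N(s)},\quad x\le0,
\]
are therefore finite and continuous. Their right-continuous inverses are
$D^{-1}(v)=\inf\{y\ge0:D(y)>v\}$ and $G^{-1}(v)=\sup\{x\le0:G(x)>v\}$. Following
\cite{obloj}, for $y\ge0$ put
\begin{align}
  \psi_+(y)&=\int_0^y
  \frac{\mu(ds)}{N(s)\big[1+\tail(s)-\tail(G^{-1}(D(s)))\big]},
  \label{eq:psiplus}\\
  \psi_-(y)&=\int_{-y}^0
  \frac{\mu(ds)}{N(s)\big[1+\tail(D^{-1}(G(s)))-\tail(s)\big]}.
  \label{eq:psiminus}
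\end{align}
Let $\psi_\pm=0$ on the negative half-line and
$\varphi_\pm(l)=\inf\{y\ge0:\psi_\pm(y)\ge l\}$.

\begin{theorem}
\label{thm:main}
Let $F$ be as in Section \ref{sec:func} and let $\mu$ be a non-atomic
probability measure satisfying \eqref{eq:supp}. Then the two expressions
\begin{equation}
  \label{eq:T}
  \begin{split}
  T&=\inf\big\{t>0:\psi_-(-F_t)\ge L_t\text{ or }\psi_+(F_t)\ge L_t\big\}\\
   &=\inf\big\{t>0:F_t\notin(-\varphi_-(L_t),\varphi_+(L_t))\big\}
  \end{split}
\end{equation}
define the same stopping time. It is a.s.\ positive and finite, $F_T\sim\mu$,
and $T$ is minimal. Moreover, almost surely, $F_T=\sup_{t\le T}F_t$ on
$\{F_T\ge0\}$ and $F_T=\inf_{t\le T}F_t$ on $\{F_T<0\}$.
\end{theorem}

\noindent\textbf{Remarks on Theorem \ref{thm:main}}

The stopping time and the conclusions are those of \cite[Thm.~1]{obloj}. The
support hypothesis made there implies \eqref{eq:supp}. It is also assumed there
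that $\mu$ charges both half-lines and satisfies the balance condition
\begin{equation}
  \label{eq:balance}
  D(\infty)=G(-\infty).
\end{equation}
We use neither of these two assumptions.

If $\mu$ is carried by $\R_+$, the bracket in \eqref{eq:psiplus} equals
$\tail(s)$. So Theorem \ref{thm:main} also contains the non-atomic case of the
embedding for positive functionals, \cite[Thm.~4]{obloj}.

\subsection{Links with earlier proofs}

To our knowledge, the only earlier proof for general signed functionals is the
one in \cite[Sec.~8.1]{obloj}. The shortest argument we know in a special case
is that of Cox, Hobson and Ob\l\'oj \cite[Thm.~2.7]{cho}, for Brownian motion
and centered laws, which may have atoms. They pair positive and negative
quantiles through an implicitly defined function, differentiate this function to
compute the law of $L_T$, and then integrate the exit rate on each side against
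the survival probability. Ob\l\'oj and Pistorius \cite{obloj_pistorius} carry
this method over to spectrally negative L\'evy processes. Cox and Hobson
\cite{cox_hobson}, whose barriers move inwards, obtain the pairing from tangents
to the potential of $\mu$, and Bayraktar and Zhang \cite{bayraktar_zhang} extend
their method to Walsh Brownian motion.

As in \cite{cox_hobson,cho,obloj}, what makes our proof work is that the
denominator in the formula for the barrier turns out to be the probability of
not having stopped. A time change like the one in \eqref{eq:psi} below appears
in \cite{cox_hobson}, and its variable $v$ is used in the finiteness argument of
\cite{obloj}. The difference is that we never differentiate a pairing or
transport an integral from one half-line to the other. The computation of the
law of $L_T$ is replaced by the probability integral transform, and neither
finiteness nor the sign of $F_T$ needs an argument of its own. Lemma
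\ref{lem:first} below is a form of a classical fact about records: the record
values of an i.i.d.\ sequence with a continuous law form a Poisson process whose
intensity is the hazard measure (see Resnick \cite[Sec.~4.1]{resnick}).

For Brownian motion and centered laws, minimality amounts to uniform
integrability, a criterion which is not available for a general functional. In
\cite{obloj_pistorius} it is derived from a lower bound on the expected local
time. Our argument adapts the one given for positive functionals in
\cite[Sec.~8.2]{obloj}, which compares $F_S$ with $F_T$. We observe that it
covers the signed case once $F$ is replaced by a suitable function of $F$.

\section{An example for the Az\'ema martingale}
\label{sec:example}

Let $X=B$ be a Brownian motion, with $L$ normalized so that $|B|-L$ is a
martingale, and let $g_t$ be the last zero of $B$ before $t$. For the Az\'ema
martingale $F_t=\sgn(B_t)\sqrt{\pi(t-g_t)/2}$ one has $N(x)=1/(2|x|)$. Take
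$\mu$ uniform on $[-a,b]$, where $0<a\le b$. Then $D$ and $G$ are both given by
$x^2/(a+b)$ on the support, and
\[
  \psi_+(y)=\int_0^{y\wedge b}\frac{2s\,ds}{(a-s)^++b-s},\qquad
  \psi_-(y)=\psi_+(y\wedge a),\qquad y\ge0.
\]
Condition \eqref{eq:balance} holds only for $a=b$. If $a<b$, the lower barrier
disappears once the local time exceeds $\psi_+(a)<\infty$. By Theorem
\ref{thm:main}, $T$ is still a minimal embedding of $\mu$.

\section{Proof of the main result}
\label{sec:proof}

\subsection{The leading point of a Poisson process}

\begin{lemma}
\label{lem:first}
Let $U:\R\to[0,1]$ be uniformly distributed under $\mu$, and let $\Pi$ be a
Poisson process with intensity $\nu(dx)=\mu(dx)/U(x)$. Then a.s.\ one point of
$\Pi$ has a strictly larger value of $U$ than all the others, and this point has
law $\mu$.
\end{lemma}

\noindent\textbf{Proof.}
For $0<u\le1$ we have $\nu(U\ge u)=\int_u^1dw/w=-\log u$, so $\Pi$ avoids
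$\{U\ge u\}$ with probability $u$. Call a point $x$ of $\Pi$ \emph{leading} if
no other point lies in $\{U\ge U(x)\}$. There is at most one leading point, so
by Mecke's formula the probability that there is one in a Borel set $A$ equals
\[
  \E\sum_{x\in\Pi}\ind_{\{x\in A,\ x\text{ is leading}\}}
  =\int_A U(x)\,\nu(dx)=\mu(A).
\]
Taking $A=\R$ shows that a leading point exists a.s. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{Step 1: rewriting the formulae.}
Let $H=D$ on $\R_+$ and $H=G$ on $\R_-$, and let
$\psi(x)=\psi_+(x)+\psi_-(-x)$. Both $H$ and $\psi$ vanish at zero and are
non-decreasing as $x$ moves away from zero. Put
\[
  R(v)=\mu(H>v),\qquad U(x)=R(H(x)).
\]
A level set of $H$ consists of at most two intervals. They carry no mass for
$\mu(ds)/N(s)$, hence none for $\mu$, because $N<\infty$. So $H$ has a
continuous distribution under $\mu$, and $U$ is uniformly distributed.

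The brackets in \eqref{eq:psiplus} and \eqref{eq:psiminus} are the
$\mu$-measures of
\[
  \big(-\infty,G^{-1}(H(s))\big)\cup[s,\infty)\quad\text{and}\quad
  (-\infty,s)\cup\big[D^{-1}(H(s)),\infty\big)
\]
respectively. Each of these sets lies between $\{H>H(s)\}$ and
$\{H\ge H(s)\}$, so both brackets equal $U(s)$. Writing $I_x$ for the interval
between $0$ and $x$, and substituting $v=H(s)$, we get
\begin{equation}
  \label{eq:psi}
  \psi(x)=\int_{I_x}\frac{\mu(ds)}{N(s)U(s)}=\int_0^{H(x)}\frac{dv}{R(v)}.
\end{equation}
In particular $\psi\le H/U<\infty$ $\mu$-a.e. Since $H$ grows only where $\mu$
has mass, $R(v)>0$ for $v<\sup H$, and \eqref{eq:psi} shows that
$\psi:\R\to[0,\infty]$ is continuous. Hence, for $l>0$,
\[
  J_l:=\{\psi<l\}=(-\varphi_-(l),\varphi_+(l)),
\]
and $\psi=l$ at each finite end point of $J_l$. As $L_t>0$ for $t>0$, both
expressions in \eqref{eq:T} reduce to
\[
  T=\inf\{t>0:\psi(F_t)\ge L_t\}.
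\]
This is the d\'ebut of a progressive set, hence a stopping time.

\medskip
\noindent\textbf{Step 2: finiteness and the law of $F_T$.}
For $t>0$, the inequality $\psi(F_t)\ge L_t$ can only hold during an excursion.
The graph $\{(l,z):l=\psi(z)\}$ is null for $dl\,n_F(dz)$ by Fubini's theorem,
so a.s.\ every excursion $e_l$ is of one of two kinds.
\begin{itemize}
\item If $\psi(z_l)<l$, then $\psi(F_t)<L_t$ throughout the excursion.
\item If $\psi(z_l)>l$, then $z_l$ lies outside the closure of $J_l$. So $F$
leaves $J_l$ before the excursion ends, through the end point which has the sign
of $z_l$. We call this end point the \emph{mark} of the excursion.
\end{itemize}
Note that a mark at $x$ is made at local time $\psi(x)$.

By the mapping theorem, the marks of all the excursions, before and after $T$,
form a Poisson process on $\R$. Positive marks are made at $\varphi_+(l)$, when
this is finite, at rate $N(\varphi_+(l))\,dl$. Since $\varphi_+(l)\le y$ if and
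only if $l\le\psi(y)$, the image of $dl$ under $\varphi_+$ is, on $(0,\infty)$,
the measure $d\psi=d\mu/(NU)$. The intensity of the marks on $(0,\infty)$ is
therefore
\[
  N(x)\,\frac{\mu(dx)}{N(x)U(x)}=\frac{\mu(dx)}{U(x)},
\]
and by symmetry the same is true on $(-\infty,0)$.

By Lemma \ref{lem:first}, there is a.s.\ a mark $\xi$ with $U(\xi)>U(x)$ for
every other mark $x$, and $\xi\sim\mu$. As $R$ is non-increasing, this gives
$H(\xi)<H(x)$, and then $\psi(\xi)<\psi(x)$ by \eqref{eq:psi}. So $\xi$ is made
before every other mark, and $T$ is the time at which it is made. Thus
\[
  0<T<\infty,\qquad F_T=\xi\sim\mu,\qquad \psi(F_T)=L_T>0 .
\]

\medskip
\noindent\textbf{Step 3: the extremum property and minimality.}
For $0<t<T$ we have $\psi(F_t)<L_t\le L_T=\psi(F_T)$. Since also $\psi(F_0)=0$,
\begin{equation}
  \label{eq:record}
  \psi(F_t)<\psi(F_T)\quad\text{for all }0\le t<T.
\end{equation}
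As $\psi$ is monotone on each half-line, it follows that $F_t<F_T$ for all $t<T$
if $F_T>0$, and that $F_t>F_T$ for all $t<T$ if $F_T<0$.

Finally, let $S\le T$ satisfy $F_S\sim F_T$. The bounded variable
$\mathrm{e}^{-\psi(F_S)}-\mathrm{e}^{-\psi(F_T)}$ has mean zero. By
\eqref{eq:record} it is non-negative, and strictly positive on $\{S<T\}$. Hence
$S=T$ a.s. \hfill$\Box$

\section{Closing remarks}
\label{sec:end}

The balance condition \eqref{eq:balance} played no part in the proof. It is
exactly the condition under which both barriers $\varphi_\pm$ stay finite. To
see this, note first that $\psi$ is unbounded. Indeed, the intensity
$N\,|d\psi|=d\mu/U$ has total mass $\int_0^1du/u=\infty$. It is finite on a
small interval $[-\delta,\delta]$, because $U$ is continuous with $U(0)=1$, and
$N$ is bounded outside this interval. Now, if \eqref{eq:balance} holds, then by
\eqref{eq:psi} the functions $\psi_+$ and $\psi_-$ have the same limit at
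infinity, which must be infinite. If instead, say, $G(-\infty)<D(\infty)$, then
$\psi_-$ is bounded by \eqref{eq:psi}, and $\varphi_-(l)=\infty$ for large $l$,
as in Section \ref{sec:example}.

We also note that Step 3 does not use that $S$ is a stopping time. The time $T$
is thus minimal among all random times, whether adapted or not.

\end{document}
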